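\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Path crystals and simple modules of level zero]{Littelmann's path crystal and simple integrable modules of level zero: a classification}
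\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All Lie algebras below are complex, and quantized enveloping algebras are taken over $\C(q)$.

\subl{I1}
In this paper we classify those subcrystals of Littelmann's path crystal of an affine algebra which have the integrality property and possess a formal character. We show that each indecomposable one is the crystal basis of a simple module. In the untwisted case we also determine the simple modules of level zero whose characters arise in this way.

Let $\g$ be an affine Kac--Moody algebra of any type, with weight lattice $P$, Weyl group $W$, simple coroots $\alpha_i^\vee$, $i\in I=\{0,\dots,\ell\}$, null root $\delta$ and canonical central element $K$. The level of a weight $\mu$ is $K(\mu)$. Let $\PP$ be the crystal of rational piecewise-linear paths from $0$ to a point of $P$, and let $\A$ be the monoid generated by the root operators $e_i,f_i$ of \cite{Li95}. For $\lambda\in P$ put $p_\lambda(\tau)=\tau\lambda$ and $B(\lambda)=\A p_\lambda$.

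A subcrystal $B\subset\PP$ has the \emph{integrality property} if $\min_\tau\alpha_i^\vee(b(\tau))\in\Z$ for all $b\in B$ and $i\in I$. We call $B$ \emph{admissible} if each weight occurs in it finitely often, so that $\ch B=\sum_{b\in B}e^{b(1)}$ makes sense. We call $B$ \emph{bounded} if the squares $(\mu,\mu)$ of its weights are bounded above.

\subl{I2}
If $\lambda$ is dominant, then $B(\lambda)$ is the crystal basis of the simple module of highest weight $\lambda$ (\cite{JB,Ka96}). Moreover, by Littelmann's Isomorphism Theorem (\cite[Theorem~7.1]{Li95}), every path to $\lambda$ inside the dominant chamber generates a crystal isomorphic to $B(\lambda)$.

In level zero the simple admissible integrable modules are the simple summands of loop modules (\cite{C86,CP86,CG}). Let $\varpi_i$, $i\ne0$, be the fundamental weights of level zero. Greenstein \cite{G} proved for $\g=\widehat{\mathfrak{sl}}_{\ell+1}$ that $\ch B(m\varpi_1+n\delta)$ is the character of such a module. Greenstein and Lamprou \cite{GL} treated $B(m\varpi_i+n\delta)$ for untwisted $\g$. They obtained it from a basis of a simple $U_q(\g)$-module which is preserved by the Kashiwara operators up to roots of unity. They also expressed the belief (\cite[1.4]{GL}) that no wider class of admissible modules of level zero is realised in $\PP$.

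Naito and Sagaki identified $B(\varpi_i)$ with the crystal basis of an extremal weight module (\cite{NS03,NS06}) and described the crystal $B(\lambda)$ for every $\lambda$ of level zero (\cite{NS05,NS08}). In general $B(\lambda)$ is not a component of the crystal basis of the extremal weight module (\cite[Appendix]{NS08}). The models \cite{INS,AK} for the latter use semi-infinite paths instead. All these results concern particular families of paths, whereas we allow arbitrary ones.

\subl{I3}
Suppose for a moment that $\g$ is untwisted, with underlying simple Lie algebra $\g_0$. Let $\chi_i$ be the $\g_0$-character of the $i$th fundamental module of the quantum loop algebra. Set $\Psi_r(e^\nu)=e^{r\nu}$, and let $c_r(k)$ be the sum of the $k$th powers of the primitive $r$th roots of unity. For a $\g_0$-character $\chi$ put
\[
X_{m,n}(\chi)=\frac1m\sum_{k\in\Z}\ \sum_{r\mid m}c_r(k-n)\,\Psi_r\bigl(\chi^{m/r}\bigr)\,e^{k\delta}.
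\]
The main result of the paper is the following.

\begin{Thm}
Let $\g$ be an affine algebra of any type.
\begin{enumerate}
\item[(i)] For every $\lambda\in P$ there is a simple admissible integrable $U_q(\g)$-module with a crystal basis isomorphic to $B(\lambda)$.
\item[(ii)] Every admissible indecomposable subcrystal of $\PP$ with the integrality property is isomorphic to some $B(\lambda)$, and $\lambda$ is unique up to the action of $W$.
\item[(iii)] If $\g$ is untwisted, $\lambda=\sum m_i\varpi_i\ne0$ with $m_i\ge0$, and $d=\gcd(m_1,\dots,m_\ell)$, then
\[
\ch B(\lambda+n\delta)=X_{d,n}\Bigl(\prod_i\chi_i^{m_i/d}\Bigr).
\]
\end{enumerate}
\end{Thm}

Thus the class of modules realised in $\PP$ is wider than was expected in \cite{GL}. The bases in (i) are crystal bases in the strict sense of Kashiwara. The integrality hypothesis in (ii) cannot be dropped (Example~\ref{C7}).

\subl{I4}
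Part (ii) rests on a level zero counterpart of the Isomorphism Theorem. Call a path $b$ \emph{monotone} if $K(b(\tau))=0$ for all $\tau$ and $\alpha_i^\vee(b(\tau))$ is non-decreasing for all $i\ne0$. Let $E(b)$ be the linear span of the image of $b$ modulo $\R\delta$.

\begin{Thm}
Let $\g$ be an affine algebra of any type.
\begin{enumerate}
\item[(i)] Up to isomorphism, the bounded indecomposable subcrystals of $\PP$ of level zero with the integrality property are exactly the $\A b$ with $b$ monotone.
\item[(ii)] For monotone $b$ and $b'$, one has $\A b\cong\A b'$ if and only if $b'(1)\in Wb(1)$ and $E(b')=E(b)$.
\end{enumerate}
\end{Thm}

In (i) only the endpoints of the paths are assumed to have level zero.

\subl{I5}
Let $\g$ be untwisted. Let $V$ be a non-trivial simple finite dimensional module over the loop algebra of $\g_0$ or over its quantum analogue, with highest weight $\lambda=\sum m_i\varpi_i$ and highest weight vector $v$. Put $d=\gcd(m_1,\dots,m_\ell)$. We attach to $V$ a divisor $m$ of $d$ as follows.

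In the \emph{classical case}, $V$ is a tensor product of evaluation modules $V_j$, of highest weights $\mu_j\neq0$, at distinct points $\xi_j\in\C^\times$. Then $m$ is the number of $\zeta\in\C^\times$ such that multiplication by $\zeta$ permutes the $\xi_j$ and preserves the function $\xi_j\mapsto\mu_j$. In the \emph{quantum case} we assume, as in \cite{CG}, that the Drinfeld polynomials of $V$ split over $\C(q)$. Then $m$ is the largest integer such that they all lie in $\C(q)[u^m]$.

By \cite{CP86,CG}, the loop module $V\ot\C[z^{\pm1}]$ is the direct sum of $m$ simple modules $L^n(V)$, $n\in\Z/m\Z$, generated by the vectors $v\ot z^n$. Let $\theta$ be the highest root of $\g_0$.

\begin{Thm}
\begin{enumerate}
\item[(i)] In both cases, $\ch L^n(V)$ is the character of a subcrystal of $\PP$ with the integrality property if and only if $\ch V=\prod_i\chi_i^{m_i}$. Such a subcrystal is isomorphic to
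\[
\coprod_{s=0}^{d/m-1}B(\lambda+(n+sm)\delta),
\]
so it is indecomposable if and only if $m=d$.
\item[(ii)] In the classical case the condition in \textup{(i)} holds if and only if $\theta^\vee(\mu_j)=1$ for all $j$. If it fails, then $\ch L^n(V)$ is not the character of any subcrystal of $\PP$, with or without the integrality property.
\end{enumerate}
\end{Thm}

In the quantum case the condition in (i) says that $V$ is a tensor product of fundamental modules. In the classical case it follows that $\ch B(\lambda+n\delta)$ is the character of a simple $\g$-module exactly when $\theta^\vee(\varpi_i)=1$ for all $i$ with $m_i>0$. In types $A$ and $C$ this holds for every $\lambda$. The main theorem of \cite{G} is the case $\lambda=m\varpi_1$ in type $A$.

Along the way we compute $\ch L^n(V)$ for every $V$ in the quantum case (Proposition~\ref{M1}). A formula of this kind was conjectured in \cite{CG}. We do not decide whether a subcrystal without the integrality property can model further quantum modules, or can be indecomposable with character $\ch L^n(V)$ when $m<d$.

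\section{Preliminaries}

This section fixes the notation and lists the published results on which we rely.

\subl{P1}
We number the simple roots as in \cite{Kac}. Write $\delta=\sum a_i\alpha_i$ and $K=\sum a_i^\vee\alpha_i^\vee$, so that $a_0^\vee=1$. Let $I_0=I\setminus\{0\}$, let $Q$ be the root lattice, and let $D$ be the scaling element, $D(\alpha_i)=\delta_{i,0}$. We take $P=\bigoplus_i\Z\Lambda_i\oplus\Z a_0^{-1}\delta$ and $\varpi_i=\Lambda_i-a_i^\vee\Lambda_0$. The invariant form satisfies $(\delta,\mu)=K(\mu)$. Denote by $\cl$ the projection modulo $\R\delta$, for weights as well as for paths. The form is positive definite on the image under $\cl$ of the level zero hyperplane.

The group $W$ is the semidirect product of $W_0=\langle s_i:i\in I_0\rangle$ and a lattice $\Gamma$ of translations $t_\beta$, and $t_\beta\mu=\mu-(\beta,\mu)\delta$ if $K(\mu)=0$. The lattice $\Gamma$ has a basis $\beta_j$, $j\in I_0$, with $(\beta_j,\varpi_i)=\delta_{i,j}d_i$. Here the $d_i$ are positive integers, all equal to $1$ if $\g$ is untwisted (\cite[2.1]{NS08}).

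Every weight of level zero is $W$-conjugate to an element of
\[
P^0_+=\Bigl\{\lambda=\sum_{i\in I_0}m_i\varpi_i+n\delta\in P\ :\ m_i\ge0\Bigr\}.
\]
For such $\lambda$ put $d=d(\lambda)=\gcd(m_id_i:i\in I_0)$. Then $W\lambda\cap(\lambda+\Q\delta)=\lambda+\Z d\delta$.

\subl{P2}
The elements of $\PP$ are the continuous piecewise-linear maps $b:[0,1]\to\R P$ with vertices in $\Q P$, $b(0)=0$ and $\wt b=b(1)\in P$, taken up to reparametrization. Put $H=H_b^i=\alpha_i^\vee\circ b$ and $h=\min H$. Then $\eps_i(b)=\lfloor-h\rfloor$ and $\varphi_i(b)=\lfloor H(1)-h\rfloor$. For $n\le\eps_i(b)$ and $n\le\varphi_i(b)$ respectively,
\begin{equation}\label{root}
\begin{aligned}
(e_i^nb)(\tau)&=b(\tau)+\max\bigl\{0,\ h+n-\min\nolimits_{[0,\tau]}H\bigr\}\,\alpha_i,\\
(f_i^nb)(\tau)&=b(\tau)-\min\bigl\{n,\ \min\nolimits_{[\tau,1]}H-h\bigr\}\,\alpha_i.
\end{aligned}
\end{equation}
These are the operators of \cite{Li95}. They agree with those used in \cite{G} on all the paths considered there. They preserve the function $K(b(\tau))$, and they commute with $\cl$ and with adding to a path a function with values in $\R\delta$.

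A root operator changes each velocity of a path by an element of $W$. Put $\|\nu\|=|K(\nu)|$ if $K(\nu)\ne0$, put $\|x\delta\|=|x|$, and put $\|\nu\|=(\nu,\nu)^{1/2}$ otherwise. This function is $W$-invariant, so the corresponding arc length function of a path is preserved. Hence two maps obtained from the same map $b$ by root operators are equal as soon as they agree up to reparametrization. We therefore parametrize one element of an indecomposable crystal and regard all its elements as maps.

Morphisms of crystals are strict and preserve weights. A \emph{component} is an indecomposable subcrystal. For a monomial $x\in\A$, let $\bar x$ be obtained by reversing $x$ and exchanging $e_i$ with $f_i$. Thus $\bar xxb=b$ whenever $xb\neq0$.

\subl{P3}
We use the following facts from \cite[\S\S2, 4, 7, 8]{Li95}, together with the Isomorphism Theorem.

Put $S_ib=f_i^nb$ if $n=\alpha_i^\vee(\wt b)\ge0$ and $S_ib=e_i^{-n}b$ otherwise. This defines an action $w\mapsto S_w$ of $W$ on $\PP$. If $H^i_b$ is a monotone function, then $S_ib$ is the pointwise reflection $s_ib$. In particular $B(w\lambda)=B(\lambda)$. For a monotone path $b$ every real coroot is a monotone function along $b$, so $S_wb=wb$ for all $w$.

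The elements of $B(\lambda)$ are Lakshmibai--Seshadri paths. Their velocities lie in $W\lambda$, and a later velocity minus an earlier one is a sum of positive roots. The crystal $B(\lambda)$ has the integrality property. On crystals with that property, concatenation of paths obeys the tensor product rule and preserves the property. We denote it by $\ot$. The map $b(\tau)\mapsto b(1-\tau)-b(1)$ exchanges $e_i$ with $f_i$ and $B(\lambda)$ with $B(-\lambda)$.

For $N\ge1$ let $x^{(N)}$ be obtained from $x\in\A$ by raising each letter to the power $N$. Then $x^{(N)}(Nb)=N(xb)$, and the two sides vanish together. So an isomorphism $\A(Nb)\to\A(Nb')$ taking $Nb$ to $Nb'$ induces an isomorphism $\A b\to\A b'$. For suitable $N$ one has $Nb=p_{\nu_1}\ot\cdots\ot p_{\nu_k}$ with $\nu_j\in P$, and then
\begin{equation}\label{dil}
N\A b\subset B(\nu_1)\ot\cdots\ot B(\nu_k).
\end{equation}

\subl{P4}
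We normalize $q$ so that every $q_i$ is an integral power of $q$. Let $U'_q(\g)$ be the quantum affine algebra without the scaling element. Let $V(\mu)$ be the extremal weight module of \cite{Ka94}, and let $\cB(\mu)$ be its crystal basis, which depends only on $W\mu$. We need the following results.

\begin{enumerate}
\item[(K1)] If $K(\mu)\ne0$, then $V(\mu)$ is a simple highest or lowest weight module and $\cB(\mu)\cong B(\mu)$ (\cite{Ka94,JB,Ka96}). If $K(\nu)>0>K(\nu')$, then every component of $\cB(\nu)\ot\cB(\nu')$ is isomorphic to a component of some $\cB(\mu)$ (\cite[9.3]{Ka94}).
\item[(K2)] The module $V(\varpi_i)$ is admissible and $\cB(\varpi_i)\cong B(\varpi_i)$. It has a $U'_q(\g)$-linear automorphism $z_i$ of weight $d_i\delta$, which preserves the crystal basis and acts on it by $b\mapsto b+p_{d_i\delta}$. The fundamental modules $V(\varpi_i)/(z_i-\xi)V(\varpi_i)$ are finite dimensional (\cite[\S5]{Ka02}, \cite{NS03,NS06}).
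\item[(K3)] A tensor product of fundamental modules with parameters $\xi\in\C^\times$ is simple, and up to isomorphism it does not depend on the order of the factors (\cite[\S9]{Ka02}).
\item[(K4)] There is an isomorphism $B(\varpi_i)\ot B(\varpi_j)\to B(\varpi_j)\ot B(\varpi_i)$ taking $p_{\varpi_i}\ot p_{\varpi_j}$ to $p_{\varpi_j}\ot p_{\varpi_i}$ (\cite[\S10]{Ka02}).
\item[(K5)] For $\lambda\in P^0_+$, every component of $\cB(\lambda)$ is isomorphic to a component of $\bigotimes_i\cB(\varpi_i)^{\ot m_i}$, up to a shift of the weights by a multiple of $\delta$ (\cite[\S4]{BN}).
\item[(K6)] For $\lambda\in P^0_+$, the crystal $\cl B(\lambda)$ is finite and isomorphic to $C=\bigotimes_i(\cl B(\varpi_i))^{\ot m_i}$ (\cite{NS05}).
\end{enumerate}

\section{The crystal $B(\lambda)$ as a crystal basis}

\subl{B1}
Lemma~\ref{B1} and part (i) of Lemma~\ref{B2} are contained in \cite{NS08}, and for $\lambda=m\varpi_i$ they go back to \cite{G,GL}. We include short proofs.

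\begin{Lemma}
Let $K(\lambda)=0$ and $b\in B(\lambda)$. Then $(\wt b,\wt b)\le(\lambda,\lambda)$, and equality implies that $b=p_\mu$ with $\mu\in W\lambda$.
\end{Lemma}

\begin{proof}
The weight of $b$ is an average of its velocities. This gives the inequality. In the case of equality all velocities have the same image under $\cl$. Then $b=p_\mu+F\delta$, where $\mu\in W\lambda$ is the first velocity, and the function $F$ is convex by \ref{P3}.

Choose $x\in\A$ with $xb=p_\mu$. Then $xp_\mu=p_\mu-F\delta$ also lies in $B(\lambda)$, so $-F$ is convex as well. Since $F$ vanishes near $0$, we get $F=0$.
\end{proof}

In particular, the fibres of $\cl$ on $B(\varpi_i)$ are the orbits of $z_i$. Indeed, any fibre can be moved by a monomial to the fibre through $p_{\varpi_i}$.

\subl{B2}
For $\lambda=\sum m_i\varpi_i+n\delta\in P^0_+$ put
\[
\tilde p_\lambda=p_{m_1\varpi_1}\ot\cdots\ot p_{m_\ell\varpi_\ell}\ot p_{n\delta},\qquad \tilde B(\lambda)=\A\tilde p_\lambda.
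\]
Note that $p_{m_i\varpi_i}=p_{\varpi_i}^{\ot m_i}$. With $C$ as in (K6), let $\widehat C$ be the set of pairs $(c,\mu)\in C\times(\lambda+Q)$ with $\wt c=\cl\mu$. It is a crystal with $\wt(c,\mu)=\mu$ and $e_i(c,\mu)=(e_ic,\mu+\alpha_i)$.

\begin{Lemma}
\begin{enumerate}
\item[(i)] If $\cl\lambda\ne0$, then $b\mapsto(\cl b,\wt b)$ is an isomorphism $\coprod_{k=0}^{d-1}B(\lambda+k\delta)\to\widehat C$.
\item[(ii)] There is a morphism $\tilde B(\lambda)\to B(\lambda)$ taking $\tilde p_\lambda$ to $p_\lambda$.
\item[(iii)] Every element of $\tilde B(\lambda)$ of weight $\lambda$ equals $t_\beta\tilde p_\lambda$ for some $\beta\in\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $\cl\lambda\neq0$. By Lemma~\ref{B1} and (K6), $C$ has only one element of weight $\cl\lambda$. It corresponds both to $\cl p_\lambda$ and to $\cl\tilde p_\lambda$.

The map in (i) is onto because $C$ is indecomposable and $B(\lambda+k\delta)$ depends only on $k$ modulo $d$. If two paths have the same image, move one of them by a monomial to a path $p_{\lambda+k\delta}$. The other goes to a path of the same weight, hence to the same path by Lemma~\ref{B1}. This proves (i).

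The map $b\mapsto(\cl b,\wt b)$ sends $\tilde B(\lambda)$ onto the component of $\widehat C$ which we have just identified with $B(\lambda)$. This proves (ii).

An element of $\tilde B(\lambda)$ has the form $b_1\ot\cdots\ot b_\ell\ot p_{n\delta}$ with $b_i\in B(m_i\varpi_i)$. If its weight is $\lambda$, then $\cl b_i=\cl p_{m_i\varpi_i}$. Lemma~\ref{B1} gives $b_i=p_{m_i(\varpi_i+n_id_i\delta)}$ with $n_i\in\Z$. Take $\beta=-\sum n_i\beta_i$.
\end{proof}

\subl{B3}
Let $\lambda=\sum m_i\varpi_i\ne0$ with $m_i\geq0$, and put $\tilde V=\bigotimes_iV(\varpi_i)^{\ot m_i}$. Let $u\in\tilde V$ be the product of the generating extremal vectors. Let $z_{i,s}$, $1\le s\le m_i$, be the operator $z_i$ acting on the $s$th copy of $V(\varpi_i)$. Let $\xi_{i,1},\dots,\xi_{i,m_i}$ be the complex roots of $x^{m_i}+(-1)^{m_i}$. Their product is $1$. Define
\[
L=\tilde V\ot_{\C(q)[z_{i,s}^{\pm1}]}\C(q)[z^{\pm1}],\qquad z_{i,s}\longmapsto\xi_{i,s}z^{d_i},
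\]
where $z$ has weight $\delta$. This is an admissible integrable $U_q(\g)$-module. Let $M_n$ be its submodule generated by $u\ot z^n$.

\begin{Lemma}
The modules $M_n$ are simple, and $L=\bigoplus_{n=0}^{d-1}M_n$.
\end{Lemma}

\begin{proof}
We follow the method of \cite{CG}. The $U_q'(\g)$-module $V=L/(z-1)L$ is simple by (K3). For $\mu\in\lambda+Q$ the projection maps $L_\mu$ isomorphically onto $V_{\cl\mu}$, so $L$ can be recovered from $V$. The space $V_{\cl\lambda}$ is spanned by the image of $u$. Hence $L$ is the sum of the $M_n$, and every non-zero submodule contains some $u\ot z^n$. The set of weights of $M_n$ is $W$-invariant, so $M_{n+d}=M_n$.

Let $\zeta$ be a primitive $d$th root of unity. The map $v\ot z^k\mapsto\zeta^kv\ot z^k$ is an isomorphism from $L$ to the module defined in the same way with the parameters $\zeta^{d_i}\xi_{i,s}$. Since $d$ divides $m_id_i$, these parameters are for each $i$ a permutation of the $\xi_{i,s}$. By (K3) we obtain an automorphism of $L$ which multiplies $u\ot z^n$ by $\zeta^n$ for all $n$. Thus $M_0,\dots,M_{d-1}$ lie in distinct eigenspaces. Both assertions follow.
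\end{proof}

\subl{B4}
We can now establish part (i) of Theorem~\ref{I3}.

\begin{proof}
In non-zero level it is (K1), and for $\lambda\in\Q\delta$ it is trivial. After applying an element of $W$ and tensoring with a one-dimensional module, we may assume that $\lambda$ is as in \ref{B3}. We show that $M_0$ has the required basis.

Let $R_0$ be the local ring of $\C[q]$ at $q=0$. The crystal lattice of $\tilde V$ is free over $R_0[z_{i,s}^{\pm1}]$, with a basis indexed by $C$. Let $\cL$ be the $R_0[z^{\pm1}]$-span of its image in $L$. Then $\cL$ is stable under the Kashiwara operators, and $\cL/q\cL$ is a direct sum of lines indexed by $\widehat C$. For $b\in\bigotimes_iB(\varpi_i)^{\ot m_i}$, the image of $b\ot z^k$ spans the line indexed by $(\cl b,\wt b+k\delta)$. So the Kashiwara operators act on these lines according to the crystal $\widehat C$.

Put $\cL_n=\cL\cap M_n$. Then $\cL_n/q\cL_n$ is a subspace of $\cL/q\cL$ with character $\ch M_n$. It is stable under the Kashiwara operators and contains the image of $u\ot z^n$. By Lemma~\ref{B2}(i) it contains all lines indexed by $B(\lambda+n\delta)$. Hence $\ch M_n\ge\ch B(\lambda+n\delta)$ coefficientwise. Summed over $n=0,\dots,d-1$, both sides give $\ch L$. Therefore
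\begin{equation}\label{chM}
\ch M_n=\ch B(\lambda+n\delta),
\end{equation}
and $\cL_0/q\cL_0$ is the sum of the lines indexed by $B(\lambda)$.

Let $\cB$ be the image of $\tilde B(\lambda)$ in $\cL_0/q\cL_0$. It meets each of these lines, and $\cB\cup\{0\}$ is stable under the Kashiwara operators. It remains to see that $\cB$ meets each line only once. Applying a monomial, we reduce to the line of weight $\lambda$. By Lemma~\ref{B2}(iii), the elements of $\tilde B(\lambda)$ of weight $\lambda$ have the form
\[
\prod_i(z_{i,1}\cdots z_{i,m_i})^{n_i}\,\tilde p_\lambda,\qquad\sum_in_im_id_i=0.
\]
Since $\prod_s\xi_{i,s}=1$, they all have the same image. So $(\cL_0,\cB)$ is a crystal basis of $M_0$ isomorphic to $B(\lambda)$.
\end{proof}

\section{Classification of path crystals}

\subl{C1}
Call a product $B(\nu_1)\ot\cdots\ot B(\nu_k)$ \emph{ascending} if $K(\nu_1+\cdots+\nu_j)>0$ for $j=1,\dots,k$. For two factors, the second of level zero, the next lemma is a decomposition rule of the kind proved in \cite[Theorem~1.6]{G} and \cite{Nao}.

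\begin{Lemma}
Every component of an ascending product is isomorphic to $B(\Lambda)$ for some dominant $\Lambda$.
\end{Lemma}

\begin{proof}
By induction it suffices to treat $B(\Lambda)\ot B(\nu)$, where $\Lambda$ is dominant and both $K(\Lambda)$ and $K(\Lambda+\nu)$ are positive. If $K(\nu)<0$, apply (K1).

Let $K(\nu)\ge0$. A path in the product which is killed by all $e_i$ lies in the dominant chamber. By the Isomorphism Theorem it is therefore enough to exclude an infinite sequence $b_0,b_1,\dots$ with $b_s=e_{i_s}b_{s-1}$. If $K(\nu)>0$, this is clear, because the weights of both factors are bounded above.

Let $K(\nu)=0$. The first factor changes only finitely often, and $\cl B(\nu)$ is finite. After discarding some initial terms, we may assume that the first factor is constant and that $b_n=b_0+F\delta$ for some $n>0$. Write $b_s=b_{s-1}+r_s\alpha_{i_s}$. By \eqref{root}, the $r_s$ are continuous and non-decreasing from $0$ to $1$. For each $i$, the sum of the $r_s$ with $s\le n$ and $i_s=i$ equals $a_iF$.

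Let $\tau_0$ be the largest zero of $F$. Then $b_s(\tau_0)=b_0(\tau_0)$ for $s\le n$, and this point has level $K(\Lambda)>0$ because the first factor does not change. For each $i$ there is $s\leq n$ with $i_s=i$ such that $\tau_0$ is the largest zero of $r_s$. Then \eqref{root} gives $H^i_{b_{s-1}}(\tau_0)=\min H^i_{b_{s-1}}+1\le0$. Thus $\alpha_i^\vee(b_0(\tau_0))\le0$ for all $i$, which is impossible in positive level.
\end{proof}

\begin{Cor}
Suppose that $K(\nu_1+\cdots+\nu_j)\ge0$ for all $j$, with equality for $j=k$. Then every component of $B(\nu_1)\ot\cdots\ot B(\nu_k)$ is isomorphic to a component of a product $B(\mu_1)\ot\cdots\ot B(\mu_r)$ in which all $\mu_j$ have level zero.
\end{Cor}

\begin{proof}
Cut the product at each $j$ for which the partial sum has level zero. Each block is either a single factor of level zero, or an ascending product followed by one factor of negative level. In the second case the Lemma and (K1) identify each component of the block with a component of some $\cB(\mu)$, where $K(\mu)=0$. Now apply (K5) and (K2). A shift of weights is produced by a one-element factor $B(n\delta)$.
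\end{proof}

\subl{C2}
Call a path $b$ \emph{extremal} if $\min H_c^i=\min\{0,H^i_c(1)\}$ for all $i\in I$ and all $c=S_wb$, $w\in W$. If $b$ is extremal, so is $Nb$. In a crystal with the integrality property the condition reads $\eps_i(c)\varphi_i(c)=0$, so it is preserved by isomorphisms between such crystals.

If such a crystal is bounded and indecomposable, any element maximising $(\wt b,\wt b)$ is extremal. Indeed, if $\eps_i(c)\varphi_i(c)\ne0$, then one of $e_ic$ and $f_ic$ has a weight with larger square.

\begin{Lemma}
Let $b$ be extremal with $K(\wt b)=0$. Then $K(b(\tau))\ge0$ for all $\tau$. If $K(b(\tau))=0$ for all $\tau$, then $S_wb$ is monotone for some $w\in W$.
\end{Lemma}

\begin{proof}
Let $O$ be the $W$-orbit of $b$. We claim that
\begin{equation}\label{pair}
H^i_c(\tau)+H^i_{S_ic}(\tau)\ge0\qquad(c\in O),
\end{equation}
and that equality for all $\tau$ forces $H^i_c$ and $H^i_{S_ic}$ to be monotone functions. By symmetry we may assume that $H^i_c(1)\le0$. By \eqref{root}, the left-hand side then equals $2\bigl(H_c^i(\tau)-\min_{[0,\tau]}H_c^i\bigr)$. The claim follows.

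Fix $\tau$ and put $g_i(w)=H^i_{S_wb}(\tau)$. The set $\cl(W\wt b)$ is finite, so the $g_i$ are bounded below by extremality. They are bounded above as well, since $\sum_ia_i^\vee g_i$ is the constant $K(b(\tau))$. The group $W$ has an abelian subgroup of finite index, hence a left-invariant mean. By \eqref{pair} the mean of each $g_i$ is non-negative. Therefore $K(b(\tau))\ge0$.

Suppose that $K(b(\tau))=0$ for all $\tau$. Then $\cl O$ is finite by \eqref{dil} and (K6). Multiply \eqref{pair} by $a_i^\vee$ and sum over $i$ and over $\cl O$. The result is zero, so equality holds throughout. Thus all $H^i_c$ are monotone functions. The elements of $O$ with weight in $P^0_+$ are then monotone paths.
\end{proof}

\subl{C3}
We turn to Theorem~\ref{I4}.

\begin{proof}
Let $B$ be bounded and indecomposable, of level zero, with the integrality property. Choose an extremal $b\in B$ and write $Nb=p_{\nu_1}\ot\cdots\ot p_{\nu_k}$. By Lemma~\ref{C2}, Corollary~\ref{C1} applies. It gives an isomorphism $\A(Nb)\to\A c$, $Nb\mapsto c$, where $c$ is a concatenation of Lakshmibai--Seshadri paths of level zero. Then $c$ is extremal and $K(c(\tau))=0$ for all $\tau$. By Lemma~\ref{C2} we may assume, after replacing $b$ by some $S_wb$, that $c$ is monotone. By \ref{P3}, $B\cong\A(c/N)$.

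Now let $b$ be any monotone path, with endpoint $\lambda$. Write $Nb=p_{\nu_1}\ot\cdots\ot p_{\nu_k}$, where $\nu_j\in P^0_+$. By (K4) and Lemma~\ref{B2}(ii) there is a morphism
\[
\tilde B(N\lambda)\cong\A(\tilde p_{\nu_1}\ot\cdots\ot\tilde p_{\nu_k})\longrightarrow\A(Nb),\qquad\tilde p_{N\lambda}\longmapsto Nb.
\]
Hence $xb\ne0$ if and only if $x^{(N)}\tilde p_{N\lambda}\ne0$, and in that case
\[
-N\min H^i_{xb}=\eps_i(x^{(N)}\tilde p_{N\lambda}).
\]
The same is true with $p_\lambda$ in place of $b$. So $\A b$ has the integrality property and the same set of weights as $B(\lambda)$. This completes the proof of (i). By Lemma~\ref{B1} it also shows that $\A b$ determines $W\lambda$.

Suppose that $xb$ has weight $\lambda$. By Lemma~\ref{B2}(iii), $x^{(N)}\tilde p_{N\lambda}=S_{t_\beta}\tilde p_{N\lambda}$ for some $\beta\in\Gamma$. Therefore
\begin{equation}\label{transl}
(xb)(\tau)=(t_\beta b)(\tau)=b(\tau)-(\beta,b(\tau))\,\delta.
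\end{equation}
It follows that $xb=b$ if and only if $x^{(N)}\tilde p_{N\lambda}=t_\beta\tilde p_{N\lambda}$ for some $\beta\in\Gamma$ orthogonal to $E(b)$.

Let $b'$ be monotone with $b'(1)\in W\lambda$. After applying a translation, which does not change $E(b')$, we may assume that $b'(1)=\lambda$. Take the same $N$ for both paths. If $E(b')=E(b)$, then the same monomials kill $b$ and $b'$, and the same monomials fix them. For $yb\ne0$, the relation $xb=yb$ is equivalent to $\bar yxb=b$. So $xb\mapsto xb'$ is an isomorphism.

Conversely, by \eqref{transl} an isomorphism $\A b\to\A b'$ takes $b$ to some $t_\gamma b'$. Then $b$ and $b'$ are fixed by the same translations. So the rational subspaces $E(b)$ and $E(b')$ have the same orthogonal in $\Gamma$, and hence coincide.
\end{proof}

\subl{C4}
The next lemma does not require the integrality property.

\begin{Lemma}
An admissible indecomposable subcrystal $B$ of $\PP$ is bounded.
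\end{Lemma}

\begin{proof}
By the duality of \ref{P3} we may assume that the level of $B$ is non-negative. Fix a value $D_0$ taken by $D\circ\wt$ on $B$, and let $B^0$ be the set of elements where it is taken.

We first show that $B^0$ is finite. It is stable under the $e_i,f_i$ with $i\in I_0$. On a component for these operators the velocities of the paths range over a finite union of $W_0$-orbits. So the component has finitely many weights and is finite. An element of it whose weight $\mu$ has minimal square satisfies $|\alpha_i^\vee(\mu)|\le1$ for all $i\in I_0$. As $K(\mu)$ and $D(\mu)$ are fixed, there are finitely many such $\mu$. Hence there are finitely many components.

Let $\mu$ be any weight of $B$. Suppose that $D$ takes on $W\mu$ a value $\le D_0$ and a value $\ge D_0$. Then $D_0$ lies between $D(\nu)$ and $D(s_0\nu)$ for some $\nu\in W\mu$. The $0$-string through an element of weight $\nu$ meets $B^0$. So $\nu$ lies in a finite set, and $(\mu,\mu)=(\nu,\nu)$ is bounded.

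Suppose the contrary. In level zero this forces $\mu\in\Q\delta$, so $(\mu,\mu)=0$. In positive level $D$ is unbounded below on $W\mu$, so the dominant weight $\nu\in W\mu$ has $D(\nu)<D_0$. There are finitely many dominant weights of the given level modulo $\Q\delta$, and $(\nu+x\delta,\nu+x\delta)$ increases with $x$. So $(\nu,\nu)$ is again bounded above.
\end{proof}

\subl{C5}
Part (ii) of Theorem~\ref{I3} now follows.

\begin{proof}
The given crystal $B$ is bounded by Lemma~\ref{C4}, so it contains an extremal path $b$. If the level is positive, we may assume that $\wt b$ is dominant. Then $b$ lies in the dominant chamber and the Isomorphism Theorem applies. Negative level is dual to this.

In level zero we may assume by Theorem~\ref{I4}(i) that $B=\A b$, with $b$ monotone of weight $\lambda$. The paths $t_\beta b$ with $(\beta,\lambda)=0$ have weight $\lambda$, so they are finite in number. By \eqref{transl}, every $\beta\in\Gamma$ orthogonal to $\lambda$ is then orthogonal to $E(b)$. Thus $E(b)=\R\cl\lambda=E(p_\lambda)$, and $B\cong B(\lambda)$ by Theorem~\ref{I4}(ii).

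The orbit $W\lambda$ is determined by Lemma~\ref{B1} in level zero, and by the highest or lowest weight otherwise.
\end{proof}

\subl{C7}
The integrality property is needed in Theorem~\ref{I3}(ii).

\begin{Ex}
Let $\g=\widehat{\mathfrak{sl}}_2$ and $\varpi=\varpi_1$. Let $b$ be the path with vertices $0,-\varpi,\frac32\varpi,\varpi$. Then $2b\in B(\varpi)^{\ot8}$. By Theorem~\ref{I4}, every component of that product is isomorphic to some $B(\mu)$, since $\ell=1$. So $\A b$ is admissible, and its weights lie in $\{\pm\varpi,\pm3\varpi\}+\Z\delta$.

By \eqref{root}, the successive extreme values of $H^1$ are $0,-2,-\frac12,-1$ on $f_1b$, and $0,\frac12,-1,1$ on $f_0f_1b$. Hence $e_1b$ and $e_1f_0f_1b$ are non-zero, of weights $3\varpi$ and $3\varpi-\delta$. These weights have maximal square and are not $W$-conjugate. By Lemma~\ref{B1}, $\ch\A b$ differs from every $\ch B(\mu)$.
\end{Ex}

\section{Simple modules which admit a path model}

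In this section $\g$ is untwisted, and we keep the notation of \ref{I5}.

\subl{M1}
The following formula is due to Greenstein \cite{G2} in the classical case. In the quantum case it was proved in \cite{CG} for a special family of modules in type $A$. Crystals play no part in its proof, which we postpone to the Appendix.

\begin{Prop}
In both cases $\ch V=\chi^m$ for a unique $\g_0$-character $\chi$, and $\ch L^n(V)=X_{m,n}(\chi)$.
\end{Prop}

Apply this to the module $V=L/(z-1)L$ of \ref{B3}. Its Drinfeld polynomials have the form $1-\gamma_iu^{m_i}$ for $m_i>0$, so $m=d$ and $L^n(V)=M_n$. Also $\ch V=\prod_i\chi_i^{m_i}$. Together with \eqref{chM}, this proves part (iii) of Theorem~\ref{I3}.

\subl{M2}
Next we prove part (i) of Theorem~\ref{I5}.

\begin{proof}
Put $B'=\coprod_{s=0}^{d/m-1}B(\lambda+(n+sm)\delta)$. For a $d$th root of unity $\zeta$, the sum $\sum_{s=0}^{d/m-1}\zeta^{-sm}$ equals $d/m$ if $\zeta^m=1$ and vanishes otherwise. So Theorem~\ref{I3}(iii) gives
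\[
\ch B'=X_{m,n}\Bigl(\prod_i\chi_i^{m_i/m}\Bigr).
\]
If $\ch V=\prod_i\chi_i^{m_i}$, this equals $\ch L^n(V)$ by Proposition~\ref{M1}.

Conversely, let $B$ have the integrality property and $\ch B=\ch L^n(V)$. By Theorem~\ref{I3}(ii), $B$ is a disjoint union of crystals isomorphic to various $B(\mu)$. The weights $\lambda+(n+sm)\delta$ occur in $B$ and have maximal square. By Lemma~\ref{B1}, $B$ contains a copy of $B'$.

Multiply the inequality $\ch L^n(V)\ge\ch B'$ by $1+e^\delta+\cdots+e^{(m-1)\delta}$. We obtain $\ch V\ge\prod_i\chi_i^{m_i}$. The opposite inequality always holds. In the quantum case this is because $V$ is a subquotient of a tensor product of fundamental modules. In the classical case each $V_j$ is a $\g_0$-submodule of a tensor product of fundamental $\g_0$-modules, whose characters are bounded by the $\chi_i$. So $\ch V=\prod_i\chi_i^{m_i}$. Then $\ch B=\ch B'$, and hence $B\cong B'$.
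\end{proof}

\subl{M3}
For part (ii) we have to deal with arbitrary subcrystals. We use a property of the Weyl group action which goes back to Lascoux and Sch\"utzenberger \cite{LS}.

\begin{Lemma}
In a tensor product of normal crystals, if $S_i(b_1\ot b_2)=b_1'\ot b_2'$, then $S_i(b_2\ot b_1)=b_2'\ot b_1'$.
\end{Lemma}

\begin{proof}
Replace each factor $b$ by the word $-^{\eps_i(b)}+^{\varphi_i(b)}$ and cancel adjacent pairs $+-$. A word $-^a+^{a'}$ remains, and $S_i$ turns it into $-^{a'}+^a$. If the original word is written on a circle, a further $\min\{a,a'\}$ pairs cancel. The surviving letters are exactly those which $S_i$ changes. This description does not depend on where the circle is cut.
\end{proof}

\subl{M4}
For a subcrystal $B\subset\PP$ and a dominant weight $\Lambda$, put
\[
B^\Lambda=\{b\in B:\eps_i(b)\le\alpha_i^\vee(\Lambda)\text{ for all }i\in I\}.
\]

\begin{Prop}
Let $B$ be a non-empty admissible subcrystal of $\PP$ of level zero, and let $\Lambda$ be dominant with $K(\Lambda)\ge1$. Then $B^\Lambda$ is not empty.
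\end{Prop}

\begin{proof}
We may assume that $B$ is indecomposable. Suppose that $B^\Lambda$ is empty. The function $\kappa(\tau)=K(b(\tau))$ is the same for all $b\in B$. Let $-c$ be its minimum. If $c=0$, put $\tau_1=0$ and $\tau_2=1$. Otherwise let $\tau_2$ be the last time at which $\kappa=-c$. Choose $\tau_1$ strictly before the first such time, with $\kappa(\tau_1)<1-c$ and with $b(\tau_1)\in\Q P$ for some $b\in B$.

Cut the paths at $\tau_1$ and $\tau_2$. For suitable $N$, \eqref{dil} gives
\[
Nb=b^1\ot b^2\ot b^3\in B_1\ot B_2\ot B_3\qquad(b\in B),
\]
where each $B_j$ is a possibly empty product of crystals $B(\nu)$. By the choice of $\tau_1$ and $\tau_2$, both $B_3\ot B_1$ and $B(N\Lambda)\ot B_2$ are ascending.

Let $\operatorname{ht}$ be a linear function equal to $1$ on every simple root, and put
\[
g(b)=\operatorname{ht}(\wt b^1+\wt b^3).
\]
The values of $g$ lie in one coset of $\Z$. We have $g(e_ib)\ge g(b)$, with equality exactly when $e_i^N$ acts on $Nb$ through $b^2$ alone.

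We claim that $g$ is bounded above. By Lemma~\ref{M3},
\[
S_i(b^3\ot b^1\ot b^2)=(S_ib)^3\ot(S_ib)^1\ot(S_ib)^2.
\]
So $b^3\ot b^1$ stays in one component of $B_3\ot B_1$ as $b$ runs over a $W$-orbit. By Lemma~\ref{C1}, $g$ is bounded above on each orbit. By Lemma~\ref{C4}, the weights of $B$ have finitely many images under $\cl$. By \ref{P1} and admissibility, the elements with weight outside $\Q\delta$ therefore form finitely many orbits. If $\wt b\in\Q\delta$, then $e_ib\ne0$ for some $i$, because $b\notin B^\Lambda$. The weight of $e_ib$ is outside $\Q\delta$, and $g(b)\le g(e_ib)$. This proves the claim.

Choose $b$ with $g(b)$ maximal, and choose $i$ with $\eps_i(b)>\alpha_i^\vee(\Lambda)$. By maximality, $e_i^{N\eps_i(b)}$ acts on $Nb$ through $b^2$ alone. Hence $\eps_i(b^2)\ge\alpha_i^\vee(N\Lambda)+N$, and the tensor product rule gives
\[
e_i^N(p_{N\Lambda}\ot b^2)=p_{N\Lambda}\ot(e_ib)^2.
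\]
Since $g(e_ib)$ is again maximal, this step can be repeated indefinitely. That contradicts Lemma~\ref{C1} for $B(N\Lambda)\ot B_2$.
\end{proof}

\subl{M5}
Let $\rho=\sum_i\Lambda_i$. The next identity comes from Littelmann's sign-reversing involution (\cite{Li97}).

\begin{Lemma}
Let $B$ be a bounded admissible subcrystal of $\PP$ of level zero, and let $\Lambda,\Lambda'$ be dominant weights of the same level. Then
\[
\#\{b\in B^\Lambda:\Lambda+\wt b=\Lambda'\}=\sum_{w\in W}\sgn(w)\,\#\{b\in B:\Lambda+\rho+\wt b=w(\Lambda'+\rho)\}.
\]
\end{Lemma}

\begin{proof}
The right-hand side counts pairs $(w,b)$ with signs. There are finitely many of them, since $w\mapsto\cl w(\Lambda'+\rho)$ is injective. A path $b$ lies in $B^\Lambda$ exactly when $\Lambda+\rho+b(\tau)$ stays in the open dominant chamber, and then $w=1$.

For any other pair, let $\tau_0$ be the first time at which $\Lambda+\rho+b(\tau)$ meets a wall. Let $i$ be the least index of a wall met at $\tau_0$, and put $n=\alpha_i^\vee(\Lambda+\rho)$. Write the $i$-string of $b$ as $b_0,\dots,b_l$, with $\eps_i(b_j)=j$. Then $b=b_j$ for some $j\ge n$. By \eqref{root}, the paths $b_n,\dots,b_l$ coincide on $[0,\tau_0]$, so they give the same $\tau_0$ and $i$. Moreover
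\[
\Lambda+\rho+\wt b_{l+n-j}=s_i(\Lambda+\rho+\wt b_j).
\]
Thus $(w,b_j)\mapsto(s_iw,b_{l+n-j})$ is a sign-reversing involution on these pairs.
\end{proof}

\subl{M6}
We complete the proof of Theorem~\ref{I5}.

\begin{proof}
Suppose that $\theta^\vee(\mu_j)=1$ for all $j$. Then each $\mu_j$ is some $\varpi_i$ with $\theta^\vee(\varpi_i)=1$. We recall why $\chi_i$ is irreducible for such $i$, which gives $\ch V=\prod_i\chi_i^{m_i}$.

By \ref{A3}, $\chi_i$ is the character of a module over $\g_0\ot\C[z^{\pm1}]$ generated by a highest weight vector $u$ of weight $\varpi_i$. Let $x,h,y$ be the $\mathfrak{sl}_2$-triple of $\theta$, and write $(h\ot f)u=c(f)u$. Since $y^2u=0$,
\[
0=(x\ot f)\,y^2u=-2\bigl(y\ot(f-c(f))\bigr)u.
\]
Commuting with positive root vectors shows that $\g_0\ot(f-c(f))$ kills $u$. So $u$ generates the module over $\g_0$, as required.

Now suppose that $\theta^\vee(\mu_1)=k+1\ge2$, and that $\ch L^n(V)=\ch B$ for a subcrystal $B\subset\PP$. Put $\Lambda=k\Lambda_0$. By Proposition~\ref{M4} there is $b\in B^\Lambda$, and $\Lambda'=\Lambda+\wt b$ is dominant. Apply Lemma~\ref{M5} to the weights $\Lambda'+s\delta$, $0\le s<m$, and add the results. Since the loop module is $\bigoplus_{s=0}^{m-1}z^sL^n(V)$, we get
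\begin{equation}\label{pos}
\sum_{w\in W}\sgn(w)\dim V_{\cl(w(\Lambda'+\rho)-\Lambda-\rho)}>0.
\end{equation}

From now on we work modulo $\delta$ and put $J=\sum_{w\in W}\sgn(w)\,w$. The characters $\ch V_j$ are $W$-invariant. So the left-hand side of \eqref{pos} is the coefficient of $e^{\Lambda'+\rho}$ in
\[
J\bigl(e^{\Lambda+\rho}\ch V\bigr)=J\bigl(e^{\Lambda+\rho}\ch V_1\bigr)\prod_{j>1}\ch V_j.
\]
Since $W_0$ fixes $\Lambda_0$, Weyl's character formula gives $J(e^{\Lambda+\rho}\ch V_1)=J(e^{\Lambda+\rho+\mu_1})$. This is zero, because $\alpha_0^\vee(\Lambda+\rho+\mu_1)=k+1-\theta^\vee(\mu_1)=0$. (This is the familiar vanishing on a wall in the fusion ring of level $k$.) We have contradicted \eqref{pos}. So no such $B$ exists, and by part (i) the condition $\ch V=\prod_i\chi_i^{m_i}$ fails.
\end{proof}

\section*{Appendix. Proof of Proposition~\ref{M1}}
\setcounter{subsection}{0}
\setcounter{equation}{0}
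\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subl{A1}
For a module $Z$ over the classical or quantum loop algebra and a non-zero scalar $a$, let $Z_a$ be the module on which an element $x$ of degree $k$ acts as $a^kx$.

If $\zeta^m=1$, then $V_\zeta\cong V$. So there is a unique linear map $\sigma_\zeta:V\to V$ which fixes $v$ and satisfies
\begin{equation}\label{twist}
\sigma_\zeta x=\zeta^{-k}x\,\sigma_\zeta\qquad(\deg x=k).
\end{equation}
The module $L^n(V)$ is spanned by the $v'\ot z^k$ such that $\sigma_\zeta v'=\zeta^{n-k}v'$ for all these $\zeta$ (\cite{CP86,CG}). Hence
\[
\dim L^n(V)_{\nu+k\delta}=\frac1m\sum_{\zeta^m=1}\zeta^{k-n}\tr(\sigma_\zeta|V_\nu).
\]
It therefore suffices to prove the following. If $\zeta$ has order $r$, then there is a $\g_0$-character $\eta$ with
\begin{equation}\label{trace}
\ch V=\eta^r,\qquad\sum_\nu\tr(\sigma_\zeta|V_\nu)\,e^\nu=\Psi_r(\eta).
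\end{equation}
Indeed, the case $r=m$ then defines $\chi$. An $r$th root with non-negative coefficients is unique, so $\eta=\chi^{m/r}$ in general.

\subl{A2}
Let $Z$ be any finite dimensional module over the classical loop algebra, and put
\[
Y=Z\ot Z_\zeta\ot\cdots\ot Z_{\zeta^{r-1}}.
\]
The cyclic permutation which moves each factor one place to the right satisfies \eqref{twist}. It permutes the tensor products of weight basis vectors and fixes only the $r$th tensor powers. So its traces on the weight spaces are given by $\Psi_r(\ch Z)$.

In the classical case $V$ has this form: take for $Z$ the product of the $V_j$ over a set of representatives for the orbits of $\zeta$ on the points $\xi_j$. This proves \eqref{trace} in that case.

\subl{A3}
In the quantum case we use two further results.

First, consider two simple modules such that no root of a Drinfeld polynomial of the first, divided by a root of a Drinfeld polynomial of the second, lies in $q^\Z$. Then their tensor product is simple, and its Drinfeld polynomials are the products of theirs (\cite{C02}, see also \cite{CG}).

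Second, let $Z$ be simple, with all roots of its Drinfeld polynomials in $q^\Z$. Let $R$ be the local ring of $\C[q]$ at $q=1$. Let $Z_R$ be the $R$-span of the vectors obtained from the highest weight vector by monomials in the Chevalley generators $E_i,F_i$, $i\in I$. Then $Z_R$ is a free $R$-lattice in $Z$. Its reduction $\bar Z=Z_R/(q-1)Z_R$ is a quotient of a Weyl module of $\g_0\ot\C[z^{\pm1}]$ attached to a single point $c\in\C^\times$. In particular, $\bar Z$ is generated by its highest weight vector and is killed by $\g_0\ot(z-c)^N\C[z^{\pm1}]$ for some $N$ (\cite[\S\S2--4]{CP01}).

\subl{A4}
We now prove \eqref{trace} in the quantum case.

\begin{proof}
Sort the roots of the Drinfeld polynomials of $V$ by their classes in $\C(q)^\times/q^\Z$. The group generated by $\zeta$ acts freely on these classes. By \ref{A3}, $V$ is a tensor product of simple modules
\[
Y=Z\ot Z_\zeta\ot\cdots\ot Z_{\zeta^{r-1}},
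\]
where each $Z$ is simple with all its roots in one class. The coproduct respects degrees. So by uniqueness $\sigma_\zeta$ is the tensor product of the corresponding maps on the modules $Y$, and we may assume that $V=Y$. Replacing $Z$ by $Z_a$ does not change $\sigma_\zeta$, so we may also assume that the class is $q^\Z$.

The lattice $Y_R=Z_R^{\ot r}$ is stable under the $E_i$ and $F_i$. Its reduction is
\[
\bar Y=\bar Z\ot\bar Z_\zeta\ot\cdots\ot\bar Z_{\zeta^{r-1}}.
\]
The factors are supported at $r$ distinct points. By the Chinese remainder theorem the loop algebra acts on them independently, so $\bar Y$ is generated by the image $\bar v$ of $v$. By Nakayama's lemma, $Y_R$ is spanned over $R$ by monomials in the $E_i,F_i$ applied to $v$.

By \eqref{twist}, $\sigma_\zeta$ multiplies each of these vectors by a power of $\zeta$. So it preserves $Y_R$, and $\sigma_\zeta^r=1$. Its reduction fixes $\bar v$ and satisfies \eqref{twist}. Since $\bar v$ generates $\bar Y$, this reduction is the cyclic permutation of \ref{A2}.

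Finally, the trace of $\sigma_\zeta$ on a weight space is a sum of roots of unity. It therefore equals its value at $q=1$. By \ref{A2}, \eqref{trace} holds with $\eta=\ch Z$.
\end{proof}

\end{document}
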